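\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.\;}}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Ys}{Y_{\mathrm{src}}}
\newcommand{\Yh}{Y_{\mathrm{host}}}
\newcommand{\Yt}{Y_{\mathrm{tgt}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{inftheorem}{Informal Theorem}
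\newtheorem*{opproblem}{Open Problem}

\title{Exact Equilibria of First-Price Auctions\\ with Independent Private Values are FIXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that computing an exact Bayes-Nash equilibrium of a first-price auction with a finite bidding space is FIXP-complete when values are independent, the prior is \emph{common}, ties are broken \emph{uniformly}, and all densities are piecewise constant. FIXP-hardness was previously known for subjective priors. Our reduction preserves the entire solution set. It follows that estimating the equilibrium revenue to within a fixed additive constant is PosSLP-hard, even if the equilibrium is unique, and that deciding whether there is a second equilibrium is $\ER$-complete. It also follows that equilibrium sets can have the topology of any finite simplicial complex, and that a unique equilibrium need not be expressible by radicals.
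\end{abstract}

\section{Introduction}

In a first-price auction the item goes to the highest bid, and the winner pays what she offered. Predicting how bidders respond to this rule has occupied auction theory since \citet{vickrey}. The usual setting for the question is that of \emph{independent private values}: each bidder draws her value from her own distribution, the draws are independent, and the distributions are common knowledge. Equilibria exist under mild assumptions \citep{athey}. When the distributions differ, however, explicit solutions are known only for special families \citep{griesmer,plum,kaplan}.

\citet{fghlp} offered an explanation from complexity theory. For continuous values and finitely many bids, they proved that finding an approximate equilibrium is PPAD-complete and finding an exact one is FIXP-complete. Their hardness proofs need \emph{subjective} priors, which let two bidders disagree about the distribution of a third. A reduction can then make each bidder believe that she has only one or two serious opponents, and so build any circuit it likes. They singled out common priors as the main case left open. Later work obtained PPAD-hardness under a common prior by changing the tie-breaking rule \citep{chenpeng} or by correlating the values \citep{cccps}.

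We determine the complexity of exact equilibria with neither change to the model.

\begin{inftheorem}\label{inf:main}
With independent private values, a common prior, discrete bids and uniform tie-breaking, computing an exact equilibrium of the first-price auction is FIXP-complete. This holds for piecewise-constant densities.
\end{inftheorem}

FIXP is the class of \citet{ey} that captures exact Nash equilibria of games with three or more players. Any such game can therefore be solved by reading off the bidding thresholds in the sale of a single item.

\subsection{Discussion and Further Results}

\paragraph{Predicting the Outcome}
A profile can approximate equilibrium in two senses. In a \emph{weak} approximation nobody gains more than $\varepsilon$ by deviating. A \emph{strong} approximation is close to a true equilibrium, and this is what one needs in order to predict equilibrium bids or revenue. Informal Theorem~\ref{inf:main} shows that strong approximation, with the accuracy given in binary, is as hard here as in general games. Weak approximations can be found in polynomial time for every fixed $\varepsilon$ \citep{chenpeng}, so one might hope for at least a rough estimate of the equilibrium revenue. This too is hard.

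\begin{inftheorem}
There is a constant $\delta>0$ such that estimating the equilibrium revenue to within $\delta$ is PosSLP-hard, even for auctions with a unique equilibrium.
\end{inftheorem}

PosSLP asks whether an integer given by an arithmetic circuit is positive. It is not known to lie in NP, and the sum-of-square-roots problem can be solved in polynomial time with an oracle for it \citep{abkm}.

\paragraph{Closed Forms and Uniqueness}
Formulas for the equilibrium and conditions for its uniqueness are two long-standing aims of the theory; for the latter, with continuous bids, see \citep{maskinriley,lebrun}. With discrete bids, \citet{fghlp} gave an auction whose unique equilibrium involves $\sqrt5$. We show that every real algebraic number occurs in this way, and that there is no efficient test for uniqueness unless $\mathrm P=\ER$. Here $\ER\supseteq\mathrm{NP}$ is the class of problems that reduce to the existential theory of the reals.

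\begin{inftheorem}
Every nonempty compact semialgebraic set is homeomorphic to the equilibrium set of an auction of the above kind. Deciding whether an auction has more than one equilibrium is $\ER$-complete.
\end{inftheorem}

\paragraph{Scope}
In our instances both the number of bidders and the number of bids grow, and the bids are not equally spaced. Each density has a bounded number of pieces, and each bidder uses at most three positive bids. The constant $\delta$ is very small. All our results concern exact equilibria and strong approximations; we make no claim about weak ones.

\paragraph{Techniques}
Under a common prior, influence is mutual. A bidder who reacts to the input of a gate also changes the incentives of the bidders who hold that input. For approximate equilibria it is enough to make this feedback small. For exact equilibria it must vanish, since an arbitrarily small perturbation can move a fixed point a long way.

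We first build auctions in which every bidder is confined to a few prescribed bids and skips all bids in between. We then tune small groups of bidders so that, when undisturbed, each group has a whole curve of equilibria. The position on the curve stores a real number. Groups are connected by \emph{wires}. A wire is the choice of one bidder between two distant bids, and she departs from a fixed reference behavior only when a certain equation between two groups fails. A wire whose equation holds thus disturbs nobody. Finally, ties between bidders of unequal weight let us bound the departure of each wire by those of the wires downstream, with total factor less than one around every cycle. All departures must then be zero, and all equations hold exactly.

\subsection{Related Work}

The closest work is that of \citet{fghlp}, from which we take the model, membership in FIXP, and the circuit problem that we reduce from. \citet{chenpeng} proved PPAD-hardness of weak approximation for independent values under a tie-breaking rule that is part of the input. We borrow two of their devices: most of the probability is placed near value zero, and each threshold is trapped in a light interval between two heavier blocks. Their gates come from a first-order expansion and so are approximate. We use such an expansion only to determine which bids are played. \citet{cccps} proved PPAD-hardness for mixed equilibria with correlated discrete values. They identify mutual influence as the main obstacle, and overcome it with gadgets that use correlation to select who competes. The use of an auxiliary player to enforce an equation goes back to \citet{dgp}.

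\citet{fghk24,fghk25} proved hardness results for discrete values under subjective and correlated priors. For identically distributed bidders, \citet{fghk26} give efficient algorithms, and show that with discrete values the existence of a pure equilibrium is NP-hard to decide. \citet{wang} give an algorithm for discrete values and continuous bids under a different tie-breaking rule. \citet{shimizu} studies FIXP-completeness in second-price auctions. We know of no earlier FIXP-hardness result for first-price auctions with a common prior.

The results of Section~\ref{sec:cons} have counterparts for normal-form games: universality is due to \citet{datta}, PosSLP-hardness of strong approximation to \citet{ey}, and $\ER$-completeness results to \citet{ss} and \citet{gmvy}.

\section{Model and Notation}\label{sec:model}

There are $n$ bidders and a finite bidding space $B=\{b_0,\dots,b_L\}$ with $0=b_0<b_1<\dots<b_L\le1$. Bidder $i$ has a private value drawn from a continuous distribution function $F_i$ on $[0,1]$. The values are independent and the $F_i$ are known to all. The winner is chosen uniformly at random among the highest bidders and pays her bid. Throughout, an \emph{auction} is such an instance in which every $F_i$ is piecewise linear, that is, has a piecewise-constant density. The bids and the breakpoints of the $F_i$ are listed explicitly as rational numbers.

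A strategy is a map $\beta_i:[0,1]\to B$. As in \citep{fghlp}, strategies are nondecreasing and satisfy $\beta_i(v)\le v$, and they are represented by their \emph{jump points} $\sup\{v:\beta_i(v)\le b_\ell\}$. We write
\[
x_{i,\ell}=\Pr[\beta_i(v_i)\le b_\ell],
\]
and $H_i(\ell)$ for the probability that $i$ wins if she bids $b_\ell$. With value $v$, this bid gives her utility $(v-b_\ell)H_i(\ell)$. We also call a value of a bidder a \emph{type}.

\begin{definition}
A strategy profile is a (pure, exact, Bayes-Nash) \emph{equilibrium} if, for every bidder $i$ and every value $v$, the bid $\beta_i(v)$ maximizes her utility over $B$.
\end{definition}

We identify equilibria that agree with probability one. The \emph{equilibrium set} is then the set of vectors $(x_{i,\ell})$ that arise in equilibrium.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{Exact Equilibrium with Independent Private Values (exact-IPV-FPA)}

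\smallskip
\textsc{Input:} A bidding space $B$ and piecewise-linear distribution functions $F_1,\dots,F_n$.

\textsc{Output:} The jump points of an equilibrium.}}

\paragraph{The Class FIXP}
FIXP consists of the search problems that reduce to finding a fixed point of a continuous self-map of a polytope, given by an algebraic circuit \citep{ey}. The reductions are \emph{SL-reductions}. The instance is transformed in polynomial time, and each coordinate of the original solution is recovered as an affine function of one coordinate of the new solution, with rational coefficients computable in polynomial time. The problem \textsc{exact-IPV-FPA} lies in FIXP by \citep[Theorem~4.2]{fghlp}, which covers all distribution functions given by algebraic circuits.

\paragraph{Further Notation}
For a closed interval $I$, $\T_I(a)$ is the point of $I$ nearest to $a$. Piecewise-linear functions are continuous and have finitely many pieces with rational data. $\Lip(g)$ is the Lipschitz constant of $g$. We fix a sufficiently small rational constant $q>0$. The constants hidden in $O(\cdot)$ depend neither on $q$ nor on the instance. We construct auctions with values in $[0,3]$; dividing all values and bids by $3$ gives an equivalent auction on $[0,1]$.

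\subsection{Outline}
Section~\ref{sec:layout} describes a family of auctions whose equilibria are the solutions of an explicit system of equations. Section~\ref{sec:hard} encodes circuits in these systems and proves the main theorem. Section~\ref{sec:cons} derives the results on equilibrium sets, uniqueness and revenue.

\section{Equilibrium Characterization for Layered Auctions}\label{sec:layout}

We refer to the bid $b_\ell$, $\ell\ge1$, as \emph{level} $\ell$. Each level will be used by exactly two bidders.

\begin{definition}
A \emph{layout} assigns to each level $\ell\in\{1,\dots,L\}$ a \emph{toll} $\theta_\ell\in[1,1.4]$ and two bidders, its \emph{owners}. The owners have \emph{shares} $s_{i,\ell}\in\{\frac25,\frac12,\frac35\}$ that sum to $1$; for other bidders $s_{i,\ell}=0$. The \emph{critical value} of bidder $i$ at level $\ell$ is
\[
v^*_{i,\ell}=\theta_\ell/(1-s_{i,\ell}).
\]
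We require that the critical values of a bidder at the levels she owns are at most $2.8$, and increase by at least $0.1$ from each of these levels to the next.
\end{definition}

Critical values are at least $5/3$ for owners and at most $1.4$ for the other bidders. The bids of the layout are
\[
b_0=0,\qquad b_1=q,\qquad b_{\ell+1}=b_\ell+\theta_\ell q^\ell/2 .
\]
In the \emph{base profile}, bidder $i$ bids $b_\ell$ with probability $s_{i,\ell}q^\ell$ and bids $0$ otherwise. A bar marks the value of a quantity in the base profile.

\paragraph{Links}
A \emph{link} is a triple $e=(i,k,k')$, where $k<k'$ are consecutive among the levels owned by $i$. It \emph{passes over} the levels strictly between $k$ and $k'$. Its variable $x_e$ is the probability that $i$ bids at most $b_k$. Let $X$ be the box of vectors $x=(x_e)$ with
\begin{equation}\label{eq:box}
|x_e-\bar x_e|\le q^{k'+1}\qquad\text{for every link } e=(i,k,k').
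\end{equation}
A point of $X$ specifies bid distributions: $x_{i,\ell}=x_e$ if $e=(i,k,k')$ and $k\le\ell<k'$, and $x_{i,\ell}=\bar x_{i,\ell}$ if there is no such link. If $i$ and $j$ own level $\ell$, then $H_i(\ell)=\frac12(x_{j,\ell-1}+x_{j,\ell})\prod_{h\ne i,j}x_{h,\ell}$. Writing $\hat x_e=x_e/\bar x_e$, we obtain
\begin{equation}\label{eq:H}
\frac{H_i(\ell)}{\bar H_i(\ell)}
=\frac{x_{j,\ell-1}+x_{j,\ell}}{\bar x_{j,\ell-1}+\bar x_{j,\ell}}\prod_{f\text{ passes over }\ell}\hat x_f .
\end{equation}
For $e=(i,k,k')$ put
\[
R_e=\frac{H_i(k')}{H_i(k)},\qquad \tau_e=\frac1{R_e-1}.
\]
Bidder $i$ is indifferent between levels $k$ and $k'$ at the value $v_e=b_{k'}+(b_{k'}-b_k)\tau_e$.

A \emph{response} for $e$ is a nondecreasing piecewise-linear function $\varphi_e$ on $\mathbb R$ whose values satisfy \eqref{eq:box}. The next lemma says that responses can be prescribed freely.

\begin{lemma}\label{lem:layout}
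Given a layout and a response for each link, one can construct in polynomial time an auction whose equilibrium set consists exactly of the points $x\in X$ that satisfy the \emph{link equations}
\begin{equation}\label{eq:link}
x_e=\varphi_e(\tau_e(x))\qquad\text{for every link } e .
\end{equation}
In each equilibrium and for each link $e=(i,k,k')$, the jump point of $i$ at $b_k$ is $v_e$. Moreover, everywhere on $X$,
\begin{equation}\label{eq:tau}
\tau_e=(1+O(q))\,\frac{2}{(1-s_{i,k})\,q^k}.
\end{equation}
\end{lemma}

\begin{proof}
The distribution $F_i$ has three kinds of parts.
\begin{itemize}
\item Mass $\bar x_{i,0}$ is spread uniformly on $[0,q/2]$. These types must bid $0$.
\item For each link $e=(i,k,k')$, on the \emph{slot} $[v^*_{i,k}-0.02,\,v^*_{i,k}+0.02]$ we set $F_i(v)=\varphi_e\big((v-b_{k'})/(b_{k'}-b_k)\big)$.
\item For each level $\ell$ owned by $i$, $F_i$ is linear on the \emph{block} $[v^*_{i,\ell}-0.06,\,v^*_{i,\ell}-0.04]$.
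\end{itemize}
Blocks and slots alternate. We let $F_i$ be continuous, constant elsewhere, and equal to $1$ after the last block. By \eqref{eq:box}, the block of level $\ell$ has mass $s_{i,\ell}q^\ell+O(q^{\ell+1})>0$, and the slot of $(i,k,k')$ has mass at most $2q^{k'+1}$.

For $1\le\ell<\ell'$ and any strategy profile, let
\[
W_i(\ell,\ell')=\sum_{j\ne i}\Big(\Pr[b_\ell<\beta_j<b_{\ell'}]+\tfrac12\Pr[\beta_j\in\{b_\ell,b_{\ell'}\}]\Big).
\]
Then $(1-2q)W_i(\ell,\ell')\le H_i(\ell')-H_i(\ell)\le W_i(\ell,\ell')$. For the upper bound, suppose that $r$ opponents make the highest opposing bid. Raising $b_\ell$ to $b_{\ell'}$ increases the chance of winning by $r/(r+1)\le r/2$ if that bid is $b_\ell$, by $1$ if it lies in between, and by $1/(r+1)\le r/2$ if it is $b_{\ell'}$. For the lower bound, count only the events in which exactly one opponent makes a positive bid, and note that the probabilities of positive bids sum to at most $2q$. We also have $H_i(\ell)\ge1-2q$ and $b_L\le 2q$. So a type $v\in[1,3]$ who moves from $\ell$ to $\ell'$ gains
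\begin{equation}\label{eq:gain}
(1+O(q))\,v\,W_i(\ell,\ell')-(1+O(q))\,\theta_\ell q^\ell/2 .
\end{equation}

Consider an equilibrium. We show by induction on $\ell$ that the blocks of levels below $\ell$ bid their own level, and that all other blocks bid at least $b_\ell$. This holds for $\ell=1$, because bid $0$ wins with probability at most $1/2$, while bid $q$ wins with probability at least $1-2q$.

Assume it for $\ell$. By monotonicity, the slots of links that end below $\ell$ bid below $b_\ell$. So, apart from the two blocks of level $\ell$, only mass $O(q^{\ell+1})$ can bid $b_\ell$ or more. Suppose that some type in these two blocks bids above $b_\ell$. Among such types choose one with the lowest bid, say a type $v$ of bidder $i$ who bids $b_{\ell'}$. The other block makes no bid strictly between $b_\ell$ and $b_{\ell'}$, so $W_i(\ell,\ell')\le(1-s_{i,\ell})q^\ell/2+O(q^{\ell+1})$. As $v\le v^*_{i,\ell}-0.04$, the gain \eqref{eq:gain} is negative, a contradiction. Both blocks therefore bid $b_\ell$. Now take a type $v$ in a block of a higher level, belonging to any bidder $i$. We have $v\ge v^*_{i,\ell}+0.04$ and $W_i(\ell,\ell+1)\ge(1-s_{i,\ell})q^\ell/2-O(q^{\ell+1})$. By \eqref{eq:gain} she strictly prefers $b_{\ell+1}$ to $b_\ell$. This completes the induction.

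It follows that in every equilibrium
\begin{equation}\label{eq:W}
W_i(\ell,\ell')=(1-s_{i,\ell})q^\ell/2+O(q^{\ell+1})\qquad\text{for all } i \text{ and } 1\le \ell<\ell'.
\end{equation}
The same estimate holds at every point of $X$, directly from \eqref{eq:box}, and this gives \eqref{eq:tau}.

Take any bid distributions that satisfy \eqref{eq:W}, and a type $v\ge1$ of bidder $i$. By \eqref{eq:gain}, she strictly prefers every higher level to $\ell$ if $v\ge v^*_{i,\ell}+0.01$, and she strictly prefers $\ell$ to every higher level if $v\le v^*_{i,\ell}-0.01$. Hence a type in a block has its own level as its only best response. A type in the slot of $e=(i,k,k')$ has no best response other than $k$ or $k'$. The value $v_e$ lies in the interior of this slot; types below it prefer $k$ and types above it prefer $k'$.

An equilibrium is thus described by a point of $X$ with $x_e=F_i(v_e)=\varphi_e(\tau_e)$, and has the stated jump points. Conversely, let $x\in X$ satisfy \eqref{eq:link}, and let every type play her lowest best response to $x$. These strategies are nondecreasing and do not overbid, because $H_i$ is positive and nondecreasing. By the previous paragraph they induce $x$, so they form an equilibrium.
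\end{proof}

\section{Computational Hardness}\label{sec:hard}

This section proves our main result.

\begin{theorem}\label{thm:main}
The problem \textup{\textsc{exact-IPV-FPA}} is FIXP-complete.
\end{theorem}

\subsection{Generalized Circuits and Networks}

\begin{definition}
A \emph{generalized circuit} has variables $\xi_1,\dots,\xi_N\in[0,1]$. Each $\xi_i$ has one \emph{gate}, which is an equation
\[
\xi_i=\T_{[0,1]}(a_1\xi_j+a_2\xi_k+a_0)\qquad\text{or}\qquad \xi_i=\xi_j^2,
\]
with rational $a_0,a_1,a_2$ and arbitrary indices $j,k$. A \emph{solution} satisfies all gates exactly.
\end{definition}

Finding a solution is FIXP-hard under SL-reductions, already for the gates $1-\xi_j$, $\T_{[0,1]}(\xi_j+\xi_k)$ and $\xi_j^2$ \citep[Proposition~5.4]{fghlp}. Theorem~\ref{thm:main} is therefore a consequence of the following statement.

\begin{proposition}\label{prop:sim}
Given a generalized circuit, one can construct in polynomial time an auction and, for each variable $\xi_i$, a rational affine function of one jump point. Together these functions map the equilibrium set homeomorphically onto the set of solutions of the circuit.
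\end{proposition}

The auction will implement a different set of operations. Let $\lambda\in(0,\frac12]$ be a rational parameter and put $\mu(t)=t/(1+\lambda t)$. A \emph{network} has variables in $[-1,1]$, each of which is the output $t_c$ of exactly one operation of the following kinds:
\begin{itemize}
\item \emph{monotone}: $t_c=f(t_a)$, with $f:[-1,1]\to[-1,1]$ piecewise linear and strictly increasing;
\item \emph{difference}: $t_c=(2t_a-t_h)/8$;
\item \emph{fractional}: $t_c=-\mu(t_a)/2$.
\end{itemize}
A \emph{copy} is a monotone operation with $f(t)=t$. We represent a circuit variable $\xi$ by $t=\xi/2$.

\begin{lemma}\label{lem:modules}
Every gate is computed by an acyclic network with $O(1)$ operations, whose output lies in $[0,\frac12]$ for all inputs in $[-1,1]$. The shape of this network does not depend on $\lambda$. Its functions have $O(1)$ pieces, and their slopes are polynomially bounded in $1/\lambda$ and the absolute values of the coefficients of the gate.
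\end{lemma}

\begin{proof}
Let $f$ be any piecewise-linear function on $[-1,1]$, and let $A\ge1$ exceed both $\max|f|$ and $\Lip(f)$. The functions $(f(t)+At)/(4A)$ and $t/2$ are monotone operations, and their difference operation gives $f(t)/(16A)$. Given two piecewise-linear functions $f_1,f_2$, we compute $f_1(t)/(16A)$ and $-2f_2(t')/(16A)$ in this way, with a common $A$. Another difference gives $(f_1(t)+f_2(t'))/(64A)$. We then apply the monotone operation that multiplies by $64A$ on $[-\frac1{128A},\frac1{128A}]$, fixes $\pm1$, and is linear in between. The result is $f_1(t)+f_2(t')$ whenever this number lies in $[-\frac12,\frac12]$.

For a gate of the first kind, use this construction to compute a small multiple of $a_1t+a_2t'+a_0/2$, and use it again to undo the scaling and truncate to $[0,\frac12]$.

For a squaring gate, first replace the input by its truncation $t$ to $[0,\frac12]$. We use a form of Hua's identity, which expresses a square through three inversions:
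\[
r=-\frac{\mu(t)}2-\frac{\mu(-t)}2=\frac{\lambda t^2}{1-\lambda^2t^2},
\qquad
-\frac{\mu(r)}2=-\frac{\lambda t^2}2 .
\]
Multiplying by $-4/\lambda$ gives $2t^2$, which represents $\xi^2$.
\end{proof}

We call these acyclic networks \emph{modules}. By inserting copies we may assume that the three variables of each difference operation, and the input of each fractional operation, are distinct internal variables of the module and otherwise occur only in copies.

\subsection{The Gadgets}

Each network variable will be stored in a \emph{register}, and each operation will be performed by a \emph{relay}; see Figure~\ref{fig:gadgets}. Every gadget has its own bidders. Shares are $\frac12$ unless stated otherwise. When we name only one owner of a level, the other is a new bidder who owns no further level, and the first factor in \eqref{eq:H} is then $1$ for the named owner.

\begin{figure}[ht]
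\centering
\begin{tikzpicture}[scale=0.9]
\draw (-0.3,0)--(4.3,0);
\foreach \p in {0,1,3,4} \fill (\p,0) circle (2pt);
\draw (0,0) to[bend left=70] node[above]{$u$} (1,0);
\draw (0,0) to[bend right=70] node[below]{$w$} (1,0);
\draw[dashed] (1,0) to[bend left=55] node[above]{$u_+$} (3,0);
\draw[dashed] (1,0) to[bend right=40] node[below]{$w_+$} (4,0);
\begin{scope}[xshift=6.5cm]
\draw (-0.3,0)--(8.3,0);
\draw[line width=4pt,gray!50] (0.4,0)--(2.6,0);
\draw[line width=4pt,gray!50] (4.4,0)--(6.6,0);
\node[above] at (1.5,0.05) {\small first window};
\node[below] at (5.5,-0.05) {\small second window};
\foreach \p in {0,3,4,7,8} \fill (\p,0) circle (2pt);
\draw (0,0) to[bend right=35] node[below]{$y$} (4,0);
\draw (3,0) to[bend left=35] node[above]{$z$} (7,0);
\draw (7,0) to[bend left=70] node[above]{$u$} (8,0);
\draw (7,0) to[bend right=70] node[below]{$w$} (8,0);
\end{scope}
\end{tikzpicture}
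\caption{A relay (left) and a register (right). Dots are levels, increasing to the right, and arcs are links. Dashed arcs are wires, which end in windows of registers. The links of bidder $\bA$ are drawn above the line.}
\label{fig:gadgets}
\end{figure}

\paragraph{Relay Gadget}
A relay has two bidders $\bA$ and $\bB$, who own two adjacent levels $k,k+1$ with tolls $1$ and $1.3$. At level $k$, the share of $\bA$ is $\frac25$ and that of $\bB$ is $\frac35$. Each of them also owns a separate higher level of toll $1.4$, her \emph{terminal}. The critical values are $\frac53,2.6,2.8$ for $\bA$ and $2.5,2.6,2.8$ for $\bB$, as a layout requires.

The links from $k+1$ to the terminals are called \emph{wires}. That of $\bA$ is the \emph{input wire} and that of $\bB$ is the \emph{output wire}. The \emph{error} of a wire $e$ is $\eta_e=x_e-\bar x_e$. We choose its response so that its link equation reads
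\begin{equation}\label{eq:wire}
\eta_e=\iota\cdot\T_{[-1,1]}(\tau_e-\bar\tau_e),
\end{equation}
where $\iota\in(0,q^{L+1}]$ will be fixed last.

Write $u_-,u,u_+$ for $x_{\bA,k-1},x_{\bA,k},x_{\bA,k+1}$, and $w_-,w,w_+$ for the same quantities of $\bB$. Here $u_-,w_-$ are constants and $u_+,w_+$ are the wire variables. We name links after their variables. No link passes over just one of $k$ and $k+1$, so \eqref{eq:H} gives
\begin{equation}\label{eq:relaytau}
\tau_u=\frac{w_-+w}{w_+-w_-},\qquad \tau_w=\frac{u_-+u}{u_+-u_-}.
\end{equation}
Define
\[
p=\frac{w+\bar w_+}{\bar w+\bar w_+},\qquad p'=\frac{u+\bar u_+}{\bar u+\bar u_+}.
\]
The relay has as its parameter a strictly increasing piecewise-linear function $g$ on a closed interval $I$, where $I$ and $g(I)$ lie within distance $q^{k+3}$ of $1$. In terms of $w$ and $u$, the relation $p'=g(p)$ is an increasing piecewise-linear bijection $u=G(w)$ between two intervals $J$ and $J'$, and $\Lip(G)=(1+O(q))\Lip(g)$. We take the responses
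\[
\varphi_u(\tau)=G\big(\T_J(\tau(\bar w_+-w_-)-w_-)\big),\qquad
\varphi_w(\tau)=G^{-1}\big(\T_{J'}(\tau(\bar u_+-u_-)-u_-)\big).
\]
Their values are within $2q^{k+3}$ of the base values, so they satisfy \eqref{eq:box}.

\begin{claim}\label{clm:relay}
Let $\eta_\inn,\eta_\out$ be the errors of the two wires.
\begin{enumerate}
\item[(a)] If $\eta_\inn=\eta_\out=0$, the link equations of $u$ and $w$ hold if and only if $p\in I$ and $p'=g(p)$.
\item[(b)] For any errors, these equations imply $p\in I$ and $p'\in g(I)$. If moreover $|\eta_\inn|>0.7\Lip(g)\,|\eta_\out|$, then $p=\min I$ when $\eta_\inn>0$, and $p=\max I$ when $\eta_\inn<0$.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{eq:relaytau}, the two equations say that $w\in J$ and
\[
u=G\big(\T_J(w-\tau_u\eta_\out)\big),\qquad G(w)=\T_{J'}(u-\tau_w\eta_\inn).
\]
This gives (a) and the first part of (b). The first equation implies $|u-G(w)|\le\Lip(G)\,\tau_u|\eta_\out|$. By \eqref{eq:tau} and the choice of shares, $\tau_u/\tau_w=\frac23+O(q)$. Under the hypothesis of (b) we therefore have $|u-G(w)|<\tau_w|\eta_\inn|$. If $\eta_\inn>0$, then $u-\tau_w\eta_\inn<G(w)$, and the second equation forces $G(w)=\min J'$. The other sign is symmetric.
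\end{proof}

The unequal shares are what make the factor $0.7$ smaller than $1$. This is the source of directedness in the reduction.

\paragraph{Register Gadget}
A register has three bidders $\bA,\bB,\bC$ and five levels $k_1<\dots<k_5$, with $k_3=k_2+1$ and $k_5=k_4+1$:
\[
\begin{array}{l|ccccc}
\text{level}&k_1&k_2&k_3&k_4&k_5\\\hline
\text{owners}&\bC&\bA&\bC&\bA,\bB&\bA,\bB\\
\text{toll}&1&1&1.1&1.1&1.2
\end{array}
\]
The critical values of each bidder increase in steps of $0.2$. The links are
\[
y=(\bC,k_1,k_3),\quad z=(\bA,k_2,k_4),\quad u=(\bA,k_4,k_5),\quad w=(\bB,k_4,k_5).
\]
The levels between $k_1$ and $k_2$ form the \emph{first window}, and those between $k_3$ and $k_4$ form the \emph{second window}. A window contains only terminals and possibly the two adjacent levels of a relay. No wire will have both ends in the same register.

Let $w_-=\bar x_{\bB,0}$ and $\omega=(w-\bar w)/(w_-+\bar w)$. By \eqref{eq:H},
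\begin{equation}\label{eq:regR}
R_y=\bar R_y\,E\,\hat z,\qquad
R_z=\bar R_z\,E'\,\frac{1+\omega}{\hat y},\qquad
\tau_u=\frac{w_-+w}{1-w_-},\qquad
1+\tau_w=\frac{1+u}{1-z}.
\end{equation}
Here $E$ has a factor $1/\hat x_f$ for each wire $f$ whose upper end is in the first window, and a factor $\hat x_f$ for each wire whose lower end is there. The product $E'$ is defined in the same way for the second window.

The register has a \emph{scale} $\sigma\in(0,q^{4k_5}]$, and it stores the number $t=(\hat y-1)/\sigma$. We choose the responses so that every $t\in[-1,1]$ is possible when $E=E'=1$. Define $\varphi_y$ and $\varphi_z$ by
\[
\frac{\varphi_y(\tau)}{\bar y}=1+\T_{[-\sigma,\sigma]}\Big(\frac{\tau/\bar\tau_y-1}{\bar\tau_z}\Big),
\qquad
\bar R_y\,\frac{\varphi_z(\tau)}{\bar z}=1+\frac{1+\tau}{\bar\tau_y(1+\bar\tau_z)} .
\]
Note that $\varphi_z(\bar\tau_z)=\bar z$. Next put
\[
\Lambda(w)=\bar R_z\Big(1+\frac\omega2\Big),\qquad
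Y(w)=\frac{1+\omega}{1+\omega/2},\qquad
Z(w)=\varphi_z\Big(\frac1{\Lambda(w)-1}\Big),
\]
and define $U$ by
\[
1+U(w)=\kappa\,(\Lambda(w)-1)(1-Z(w)),
\]
where $\kappa>0$ is chosen so that $U(\bar w)=\bar u$. We can write $\varphi_z(\tau)=c_0+c_1\tau$ with $c_1>0$ and $c_0<\bar z<1$. Then $1+U(w)=\kappa\big((1-c_0)(\Lambda(w)-1)-c_1\big)$, so $U$ is \emph{affine} and increasing. This is why piecewise-constant densities suffice. Set
\[
\varphi_u(\tau)=U\big((1-w_-)\tau-w_-\big).
\]
Finally, let $\varphi_w(\tau)$ be the solution $w$ of $\kappa(\Lambda(w)-1)=1+\tau$, truncated to the interval $|\omega|\le4\sigma$.

To make the affine functions $\varphi_z$ and $\varphi_u$ into responses, we truncate them to the ranges \eqref{eq:box}. These two truncations are inactive whenever $|\hat y-1|\le\sigma$, $|\omega|\le4\sigma$ and $|E'-1|\le\sigma/2$. To see this, let $k=k_5\ge5$. Both $R_z$ and $\Lambda(w)$ equal $\bar R_z+O(\sigma)$, and $\bar\tau_z=O(q^{-k})$ by \eqref{eq:tau}. So $R_z-1$ and $\Lambda(w)-1$ have relative distance $O(\sigma q^{-k})$ from $\bar R_z-1$, and both $\varphi_z(\tau_z)$ and $Z(w)$ equal $\bar z+O(\sigma q^{-k})$. As $1-\bar z\ge q^k/2$, we get $U(w)=\bar u+O(\sigma q^{-2k})$. Both deviations are $O(q^{2k})$, which is below $q^{k+1}$.

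The behavior of the register is described by the function
\begin{equation}\label{eq:zeta}
\zeta(Y)=1-\frac{1}{1+\bar\tau_y}\cdot\frac{\bar\tau_z(Y-1)}{1+\bar\tau_z(Y-1)},
\quad\text{which satisfies}\quad
\frac1{\bar R_y\zeta(Y)-1}=\bar\tau_y\big(1+\bar\tau_z(Y-1)\big).
\end{equation}

\begin{claim}\label{clm:register}
Suppose $|E'-1|\le\sigma/2$. The four link equations of the register hold if and only if
\begin{enumerate}
\item[(a)] $t\in[-1,1]$, $Y(w)=\hat y/E'$, $\hat z=\zeta(\hat y/E')$ and $u=U(w)$; and
\item[(b)] $t=1$ if $E\zeta(\hat y/E')<\zeta(\hat y)$, and $t=-1$ if $E\zeta(\hat y/E')>\zeta(\hat y)$.
\end{enumerate}
In particular, if $E=E'=1$, there is exactly one solution for each $t\in[-1,1]$, and it has $\tau_y=\bar\tau_y(1+\bar\tau_z\sigma t)$.
\end{claim}

\begin{proof}
If $|t|\le1$, then $|\hat y/E'-1|\le1.6\sigma$. The increasing function $Y$ takes the value $\hat y/E'$ at exactly one point, and this point satisfies $|\omega|<4\sigma$. So both sides of the equivalence imply $|t|\le1$ and $|\omega|\le4\sigma$, and we assume these bounds.

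The equation of $u$ says $u=U(w)$, and that of $z$ says $z=\varphi_z(1/(R_z-1))$. Assume both, and let $w^+$ be the value of $\varphi_w(\tau_w)$ before truncation. By \eqref{eq:regR},
\[
\Lambda(w^+)-1=(\Lambda(w)-1)\,\frac{1-Z(w)}{1-z},
\]
and therefore
\[
\sgn(w^+-w)=\sgn(z-Z(w))=\sgn(\Lambda(w)-R_z)=\sgn\big(\hat y/E'-Y(w)\big).
\]
At both ends of the interval $|\omega|\le4\sigma$ this sign points inward. So the equation of $w$ holds if and only if $Y(w)=\hat y/E'$, and in that case $z=Z(w)$.

We have $1/\Lambda(w)=(2-Y(w))/\bar R_z$ and $1+\bar\tau_z=\bar R_z/(\bar R_z-1)$. The definition of $\varphi_z$ gives
\[
\frac1{\bar R_yZ(w)/\bar z-1}
=\bar\tau_y(1+\bar\tau_z)\Big(1-\frac1{\Lambda(w)}\Big)
=\bar\tau_y\big(1+\bar\tau_z(Y(w)-1)\big).
\]
By \eqref{eq:zeta}, $Z(w)/\bar z=\zeta(Y(w))$. Thus the equations of $z,u,w$ are equivalent to (a).

Finally, $\tau_y=1/(\bar R_yE\hat z-1)$. By \eqref{eq:zeta}, the value of $\varphi_y(\tau_y)/\bar y$ before truncation is above, equal to, or below $\hat y$ according as $E\hat z$ is below, equal to, or above $\zeta(\hat y)$. So, given (a), the equation of $y$ is equivalent to (b).
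\end{proof}

\subsection{Reduction to exact-IPV-FPA}\label{sec:reduction}

We now prove Proposition~\ref{prop:sim}.

\paragraph{The network}
Replace each gate by its module. Pass the output of the module through a \emph{chain} of $M+1$ copies, where $M$ will be chosen below. The $M$ intermediate variables are \emph{chain variables}. The last variable represents the gate, and feeds the modules that use it. The solutions of this network correspond bijectively to those of the circuit.

\paragraph{The layout}
Create a register for each variable and a relay for each operation. The output wire of the relay ends in the first window of the register of $t_c$, the \emph{target}. The input wire ends in the register of $t_a$, the \emph{source}: in its second window for a fractional operation, and in its first window otherwise. For a difference operation, the two adjacent levels of the relay are placed in the first window of the register of $t_h$, the \emph{host}. Other relays lie outside all registers. We arrange the gadgets from low levels to high as follows:
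\begin{enumerate}
\item relays without a host, except those that join two chain registers;
\item hosts, with their relays;
\item all other registers that are not chain registers;
\item relays that join two chain registers;
\item chain registers.
\end{enumerate}
Every terminal then lies above the two adjacent levels of its relay, as it must. The first three groups form the \emph{core}. It occupies the first $L_0=O(N)$ levels, and $L_0$ does not depend on $M\ge1$. In total there are $L=O(NM)$ levels.

\paragraph{Scales and relay functions}
Let $\lambda=q^{5L_0}$. Chain registers have scale $q^{4L}$. The target of a difference operation has scale $8\lambda$. The source of a fractional operation has scale $\lambda/\bar\tau_z$, where $z$ is its own link. All other registers have scale $\lambda$.

For a relay with source $a$ and target $c$, let $\Yt$ be the value of $\hat y$ in the target. Let $\Yh$ be the value of $\hat y$ in the host, or $1$ if there is no host. Let $\Ys$ be the value of $\hat z$ in the source for a fractional operation, and of $\hat y$ otherwise. We specify $g$ and $I$ through a parameter $t\in[-1,1]$:
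\[
\begin{array}{ll}
\text{monotone:}& g(1+\sigma_at)=1+\sigma_cf(t),\\[2pt]
\text{difference:}& g(1+3\lambda t)=1+6\lambda t,\quad\text{that is, } g(p)=2p-1,\\[2pt]
\text{fractional:}& g\big(1+\frac{2\lambda}{1+\bar\tau_y}\,t\big)=1+\sigma_ct,\quad\text{with $y$ the link of the source.}
\end{array}
\]
All scales and intervals meet the size conditions of the gadgets. When $E'=1$, the equation
\begin{equation}\label{eq:op}
\Yt=\Yh\cdot g(\Ys/\Yh)
\end{equation}
is exactly the operation of the relay. This is immediate for a monotone operation. For a difference it reads $\Yt=2\Ys-\Yh$. For a fractional operation, Claim~\ref{clm:register} and \eqref{eq:zeta} give $\Ys=1+\frac{2\lambda}{1+\bar\tau_y}\cdot(-\mu(t_a)/2)$.

We take $\iota$ small enough that $|E'-1|\le\sigma/2$ in every register. Then every solution of the link equations satisfies
\begin{equation}\label{eq:range}
\Ys/\Yh\in I\qquad\text{and}\qquad \Yh\,p'\in[1-\sigma_c,1+\sigma_c].
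\end{equation}
For a monotone operation this follows from $|t_a|\le1$ and $p'\in g(I)$. For a difference, $\Ys$ and $\Yh$ are within $\lambda$ of $1$ and $p'$ is within $6\lambda$ of $1$, which suffices. For a fractional operation, use also $|\hat y/E'-1|\le1.6\sigma_a$ in \eqref{eq:zeta}.

\paragraph{What a wire measures}
Fix a solution $x$ of the link equations. For a wire $e$, let $\tau_e^\circ$ be the value of $\tau_e$ after all wire variables are reset to their base values, with the other variables unchanged. Apart from wires, the only link that passes over a first window is the link $y$ of its register, and the only one that passes over a second window is $z$. Only wires pass over a relay without a host. So by \eqref{eq:H}, the two wires of a relay satisfy
\begin{equation}\label{eq:measure}
\sgn(\tau_\inn^\circ-\bar\tau_\inn)=\sgn(\Yh\,p-\Ys),\qquad
\sgn(\tau_\out^\circ-\bar\tau_\out)=\sgn(\Yh\,p'-\Yt).
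\end{equation}
There are at most $L$ wires. On $X$, the winning probabilities that define $\tau_e$ have partial derivatives at most $1$, and $\tau_e=O(q^{-L})$. Hence
\begin{equation}\label{eq:cross}
|\tau_e-\tau_e^\circ|\le K\max_f|\eta_f|\qquad\text{with } K=O(Lq^{-2L}).
\end{equation}

\paragraph{Propagation of errors}
We give each wire $e$ a set of \emph{successors} and a \emph{gain} $\gamma_e$.
\begin{itemize}
\item The only successor of an input wire is the output wire of the same relay. Its gain is $0.7\Lip(g)$.
\item The successors of an output wire are the other wires that have an end in a window of its target. Its gain is $1.01$ if the target is a chain register, and $1.01L_0\bar\tau_z$ otherwise, where $z$ is the link of the target.
\end{itemize}

\begin{claim}\label{clm:prop}
Every wire $e$ satisfies $|\eta_e|\le\gamma_e|\eta_f|$ for some successor $f$, or $|\eta_e|\le\iota K|\eta_f|$ for some wire $f$.
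\end{claim}

\begin{proof}
We may assume $\eta_e\ne0$. We treat $\eta_e>0$; the other sign is symmetric. Suppose that $\eta_e>\gamma_e|\eta_f|$ for every successor $f$. It suffices to show $\tau_e^\circ\le\bar\tau_e$, because \eqref{eq:wire} and \eqref{eq:cross} then give the second alternative.

If $e$ is an input wire, Claim~\ref{clm:relay}(b) gives $p=\min I$. By \eqref{eq:range}, $\Yh\,p\le\Ys$, and \eqref{eq:measure} applies.

Let $e$ be an output wire, and consider its target. We have $\ln\hat x_f=(1+O(q))\eta_f$ for every wire $f$. In $\ln E$, the wire $e$ contributes $-\ln\hat x_e$. All other terms of $\ln E$ and $\ln E'$ come from successors. Differentiating \eqref{eq:zeta}, and using $\bar\tau_y\ge1$, shows that
\[
|\ln\zeta(\hat y/E')-\ln\zeta(\hat y)|\le\bar\tau_z|\ln E'|.
\]
For a chain register there is one successor and $E'=1$. For any other register there are at most $L_0$ successors, and $\bar\tau_z\ge1$. In both cases the term of $e$ outweighs all the others, so $E\zeta(\hat y/E')<\zeta(\hat y)$. Claim~\ref{clm:register}(b) gives $\Yt=1+\sigma_c$. By \eqref{eq:range}, $\Yh\,p'\le\Yt$, and \eqref{eq:measure} applies again.
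\end{proof}

\begin{claim}\label{clm:zero}
One can choose $M$ and $\log(1/\iota)$, both polynomial in the size of the circuit, so that all errors are zero in every solution of the link equations.
\end{claim}

\begin{proof}
Form a directed graph on the wires. Put an arc of weight $\gamma_e$ from $e$ to each successor, and an arc of weight $\iota K$ from $e$ to every wire, including itself. By Claim~\ref{clm:prop}, each wire $e$ with $\eta_e\ne0$ has an arc to a wire $f$ such that $|\eta_e|$ is at most the weight times $|\eta_f|$. In particular $\eta_f\ne0$. If any error is nonzero, following such arcs leads to a simple cycle whose weights have product at least $1$. We choose the parameters so that no such cycle exists.

First consider cycles of successor arcs. These arcs follow the direction of computation: from a register to a relay that has it as source or host, and from there to the target. Modules are acyclic and have size $O(1)$. So the cycle splits into segments, each consisting of $O(1)$ arcs in the core followed by the traversal of one whole chain.

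By \eqref{eq:tau}, the values $\bar\tau_y,\bar\tau_z$ of core registers and the ratios of their scales are at most $q^{-O(L_0)}$. Together with Lemma~\ref{lem:modules}, this bounds these ratios, and all gains outside the chains, by a number $\Gamma\ge2$ such that $\log\Gamma$ is polynomial in the size of the circuit. The bound does not depend on $M$; this is the reason for placing the core first.

A copy from a register of scale $\sigma_a$ to one of scale $\sigma_c$ has $\Lip(g)=\sigma_c/\sigma_a$. Along a chain these ratios telescope, so its gains have product at most $0.7^{M+1}\,1.01^M\,\Gamma$. Each segment thus has weight at most $\Gamma^{O(1)}\,0.71^M$. This is less than $1$ for a suitable $M=O(\log\Gamma)$.

With $M$ fixed, all gains are determined, and they do not depend on $\iota$. Let $\gamma\ge1$ be an upper bound on them, and decrease $\iota$ until $\iota K\gamma^L<1$. A simple cycle has at most $L$ arcs, so its weight is less than $1$ if it uses an arc of weight $\iota K$.
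\end{proof}

\paragraph{Finishing the proof}
Apply Lemma~\ref{lem:layout} to the layout and responses above. The base probabilities have $O(L)$ bits, and each $\bar H_i(\ell)$ that we use is a product of $O(L)$ such numbers. So all responses have polynomial size, and the construction takes polynomial time.

Consider an equilibrium. By Claim~\ref{clm:zero} all errors vanish. Then $E=E'=1$ in every register, and \eqref{eq:wire} gives $\tau_e^\circ=\tau_e=\bar\tau_e$ for every wire. By \eqref{eq:measure}, each relay has $p=\Ys/\Yh$ and $p'=\Yt/\Yh$. Claim~\ref{clm:relay}(a) gives $p'=g(p)$, which is \eqref{eq:op}. The numbers stored in the registers therefore solve the network. They also determine the whole equilibrium, by Claim~\ref{clm:register} and the formulas for $p$ and $p'$.

Conversely, take a solution of the network. Put all wires at their base values, fill in each register by Claim~\ref{clm:register}, and set $p=\Ys/\Yh\in I$ and $p'=g(p)$ in each relay. The equations of the registers and relays hold by Claims~\ref{clm:relay} and~\ref{clm:register}. Those of the wires hold by \eqref{eq:H} and \eqref{eq:op}. So we obtain an equilibrium.

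We have a continuous bijection from the compact equilibrium set onto the solutions of the circuit, and hence a homeomorphism. Finally, consider the register that represents $\xi_i$. By Lemma~\ref{lem:layout} and Claim~\ref{clm:register}, the jump point of its bidder $\bC$ at $b_{k_1}$ is
\[
b_{k_3}+(b_{k_3}-b_{k_1})\,\bar\tau_y\,\big(1+\bar\tau_z\sigma\,\xi_i/2\big).
\]
Thus $\xi_i$ is a rational affine function of this jump point. This proves Proposition~\ref{prop:sim} and Theorem~\ref{thm:main}. \qed

\section{Equilibrium Sets, Uniqueness and Revenue}\label{sec:cons}

In this section we write generalized circuits with signed arithmetic. A number $a\in[-1,1]$ is stored as $\xi=(a+1)/2$. Affine combinations with results in $[-1,1]$ are then single gates. Products take $O(1)$ gates and no cycles, because $a^2=4\xi^2-4\xi+1$ and $aa'=(\frac{a+a'}2)^2-(\frac{a-a'}2)^2$.

\begin{theorem}\label{thm:univ}
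Let $S\subseteq[0,1]^d$ be a nonempty finite union of sets, each defined by finitely many inequalities $P\ge0$ with rational polynomials $P$. There is an auction whose equilibrium set is mapped homeomorphically onto $S$ by $d$ rational affine functions of single jump points.
\end{theorem}

\begin{proof}
Scale each $P$ so that the absolute values of its coefficients sum to at most $1$. For each set in the union, take the truncated sum of the numbers $\max\{0,-P(\xi)\}$, and multiply these sums. This is an acyclic circuit for a function $D:[0,1]^d\to[0,1]$ whose zero set is $S$.

The set $S$ contains a point $a$ with algebraic coordinates. We produce each $a_i$ by a circuit with a unique solution. For rational $a_i$ a constant gate will do. Otherwise, choose rationals $l<a_i<r$ in $[0,1]$ and a small multiple $Q$ of the minimal polynomial of $a_i$ that is positive on $[l,a_i)$ and negative on $(a_i,r]$. The equation $\chi=\T_{[0,1]}(\chi+Q(l+(r-l)\chi))$ then has exactly one solution, at which $l+(r-l)\chi=a_i$.

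Now impose $\xi=(1-D(\xi))\,\xi+D(\xi)\,a$. This is the classical way of turning a closed set into a fixed point set \citep{robbins}. The equation holds if and only if $D(\xi)=0$ or $\xi=a$, that is, if and only if $\xi\in S$. All other variables are continuous functions of $\xi$. Apply Proposition~\ref{prop:sim}.
\end{proof}

Every finite simplicial complex has a realization of this form, and every compact semialgebraic set can be triangulated. So all such nonempty sets occur up to homeomorphism. If $S$ is a single point, we get an auction with a unique equilibrium. For example, take the root of $X^5-4X+2$ in $(0,1)$. This polynomial is irreducible with Galois group $S_5$, so one jump point of that equilibrium cannot be expressed by radicals.

\begin{theorem}\label{thm:unique}
Deciding whether an auction has more than one equilibrium is $\ER$-complete.
\end{theorem}

\begin{proof}
Equilibria are characterized by polynomially many inequalities between utilities at the jump points, and these utilities have arithmetic circuits of polynomial size in the jump points and bid probabilities \citep[Lemmas~3.1 and~3.2]{fghlp}. So the existence of two equilibria with different bid probabilities is an existential sentence of polynomial size.

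It is $\ER$-hard to decide whether a system of equations of the forms $a=1$, $a+a'=a''$ and $aa'=1$ has a solution with all variables in $[\frac12,2]$ \citep{aam}. Rescale the variables to $[0,1]$, and let $S'$ be the solution set. Use the proof of Theorem~\ref{thm:univ} with $S=\{0\}\cup(\{1\}\times S')$ and the origin as the known point. The construction takes polynomial time, and the auction has a second equilibrium if and only if $S'\neq\emptyset$.
\end{proof}

So far the circuit is visible only in exponentially small changes of the bid probabilities. One more relay makes it visible in the expected revenue.

\begin{theorem}\label{thm:revenue}
There is a constant $\delta>0$ with the following properties.
\begin{enumerate}
\item[(a)] Given an auction that is promised to have a unique equilibrium, it is PosSLP-hard to compute its expected revenue to within $\delta$.
\item[(b)] Given an auction, it is $\ER$-hard to compute the largest expected revenue of an equilibrium to within $\delta$.
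\end{enumerate}
\end{theorem}

\begin{proof}
Fix a circuit and one of its variables $\xi$. In the construction of Section~\ref{sec:reduction}, add a relay at levels $1$ and $2$ and count it as part of the core. Its input wire ends in the first window of the register that represents $\xi$, which has scale $\lambda$. Its function is $g(1+\lambda t)=1+q^4t$. Its bidder $\bB$ gets no terminal, so $w_+=1$ and Claim~\ref{clm:relay} holds with $\eta_\out=0$. The new wire has no successors, and the rest of the analysis is unchanged. In equilibrium this relay has
\[
u-\bar u=(1+O(q))\,q^4\xi,\qquad w-\bar w=O(\lambda).
\]
The expected revenue is $\sum_{\ell=0}^{L-1}(b_{\ell+1}-b_\ell)\big(1-\prod_ix_{i,\ell}\big)$. Compare it with the revenue of the base profile, which is computable in polynomial time. The term $\ell=0$ is the same. The term $\ell=1$ contains no variables but $u$ and $w$, so it changes by $-q^5\xi/2+O(q^6)$. By \eqref{eq:box}, a term with $\ell\ge2$ changes by $O(q^{2\ell+2})$. After dividing values by $3$, the total change is $-q^5\xi/6+O(q^6)$. An estimate to within $\delta=q^5/20$ therefore distinguishes $\xi=0$ from $\xi=1$.

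For (a), let an integer $m$ be given by a circuit over $+,-,\times$ with input $1$. Represent each intermediate integer as a fraction $a/d$ with $|a|\le1$ and $0<d\le1$. A product is represented by $(aa',dd')$, and a sum or difference by $\big((ad'\pm a'd)/2,\;dd'/2\big)$. This gives an acyclic generalized circuit that computes a number $a\ne0$ with the sign of $2m-1$. Add the gate $\xi=\T_{[0,1]}(\xi+a)$. The circuit has a unique solution, in which $\xi=1$ if $m>0$ and $\xi=0$ otherwise.

For (b), use the circuit from the proof of Theorem~\ref{thm:unique}, and let $\xi$ be one minus the first coordinate. Every solution has $\xi\in\{0,1\}$, and one with $\xi=0$ exists if and only if $S'\ne\emptyset$.
\end{proof}

\section{Conclusion and Future Directions}

With discrete bids, exact equilibria of first-price auctions are as complex as those of general games, computationally, algebraically and topologically. Disagreement about the prior, correlation and special tie-breaking are not needed for this. Asymmetric value distributions and ordinary two-way ties are enough.

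Our construction uses many bids, with geometrically shrinking gaps, so that a bidder can be made to skip long ranges of them. Under subjective priors, five equally spaced bids suffice \citep{fghlp}.

\begin{opproblem}
Under independent private values, is the exact equilibrium problem FIXP-hard for equally spaced bids? What is its complexity when the number of bids is fixed?
\end{opproblem}

Another question concerns mixed equilibria when values have finite support. Our gadgets rely on densities with carefully chosen heights, and these have no direct counterpart for atoms.

\begin{thebibliography}{99}
\small

\bibitem[Abrahamsen et~al.(2022)]{aam}
M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow.
The art gallery problem is $\ER$-complete.
\emph{Journal of the ACM}, 69(1), 2022.

\bibitem[Allender et~al.(2009)]{abkm}
E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B. Miltersen.
On the complexity of numerical analysis.
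\emph{SIAM Journal on Computing}, 38(5):1987--2006, 2009.

\bibitem[Athey(2001)]{athey}
S.~Athey.
Single crossing properties and the existence of pure strategy equilibria in games of incomplete information.
\emph{Econometrica}, 69(4):861--889, 2001.

\bibitem[Chen et~al.(2026)]{cccps}
M.~Chen, X.~Chen, H.~Cui, W.~Pires, and J.~Stockwell.
On the complexity of mixed equilibria in first-price auctions with correlated priors.
arXiv:2610.07858, 2026.

\bibitem[Chen and Peng(2023)]{chenpeng}
X.~Chen and B.~Peng.
Complexity of equilibria in first-price auctions under general tie-breaking rules.
In \emph{STOC}, 2023. arXiv:2303.16388.

\bibitem[Daskalakis et~al.(2009)]{dgp}
C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou.
The complexity of computing a Nash equilibrium.
\emph{SIAM Journal on Computing}, 39(1):195--259, 2009.

\bibitem[Datta(2003)]{datta}
R.~S. Datta.
Universality of Nash equilibria.
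\emph{Mathematics of Operations Research}, 28(3):424--432, 2003.

\bibitem[Etessami and Yannakakis(2010)]{ey}
K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[Filos-Ratsikas et~al.(2023)]{fghlp}
A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, P.~Lazos, and D.~Po\c{c}as.
On the complexity of equilibrium computation in first-price auctions.
\emph{SIAM Journal on Computing}, 52(1):80--131, 2023. Statement numbers refer to arXiv:2103.03238.

\bibitem[Filos-Ratsikas et~al.(2024)]{fghk24}
A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, and C.~Kokkalis.
On the computation of equilibria in discrete first-price auctions.
In \emph{EC}, 2024. arXiv:2402.12068.

\bibitem[Filos-Ratsikas et~al.(2025)]{fghk25}
A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, and C.~Kokkalis.
Equilibrium computation in first-price auctions with correlated priors.
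In \emph{EC}, 2025. arXiv:2506.05322.

\bibitem[Filos-Ratsikas et~al.(2026)]{fghk26}
A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, and C.~Kokkalis.
Settling the complexity of equilibrium computation in symmetric first-price auctions.
arXiv:2603.24317, 2026.

\bibitem[Garg et~al.(2018)]{gmvy}
J.~Garg, R.~Mehta, V.~V. Vazirani, and S.~Yazdanbod.
$\ER$-completeness for decision versions of multi-player (symmetric) Nash equilibria.
\emph{ACM Transactions on Economics and Computation}, 6(1), 2018.

\bibitem[Griesmer et~al.(1967)]{griesmer}
J.~H. Griesmer, R.~E. Levitan, and M.~Shubik.
Toward a study of bidding processes, part IV: Games with unknown costs.
\emph{Naval Research Logistics Quarterly}, 14(4):415--433, 1967.

\bibitem[Kaplan and Zamir(2012)]{kaplan}
T.~R. Kaplan and S.~Zamir.
Asymmetric first-price auctions with uniform distributions: Analytic solutions to the general case.
\emph{Economic Theory}, 50:269--302, 2012.

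\bibitem[Lebrun(2006)]{lebrun}
B.~Lebrun.
Uniqueness of the equilibrium in first-price auctions.
\emph{Games and Economic Behavior}, 55(1):131--151, 2006.

\bibitem[Maskin and Riley(2003)]{maskinriley}
E.~Maskin and J.~Riley.
Uniqueness of equilibrium in sealed high-bid auctions.
\emph{Games and Economic Behavior}, 45(2):395--409, 2003.

\bibitem[Plum(1992)]{plum}
M.~Plum.
Characterization and computation of Nash-equilibria for auctions with incomplete information.
\emph{International Journal of Game Theory}, 20(4):393--418, 1992.

\bibitem[Robbins(1967)]{robbins}
H.~Robbins.
Some complements to Brouwer's fixed point theorem.
\emph{Israel Journal of Mathematics}, 5:225--226, 1967.

\bibitem[Schaefer and \v{S}tefankovi\v{c}(2017)]{ss}
M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Fixed points, Nash equilibria, and the existential theory of the reals.
\emph{Theory of Computing Systems}, 60(2):172--193, 2017.

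\bibitem[Shimizu(2026)]{shimizu}
N.~Shimizu.
FIXP-completeness in second-price auctions.
arXiv:2611.00543, 2026.

\bibitem[Vickrey(1961)]{vickrey}
W.~Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{Journal of Finance}, 16(1):8--37, 1961.

\bibitem[Wang et~al.(2020)]{wang}
Z.~Wang, W.~Shen, and S.~Zuo.
Bayesian Nash equilibrium in first-price auction with discrete value distributions.
In \emph{AAMAS}, pages 1458--1466, 2020.

\end{thebibliography}

\end{document}
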